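# A short proof of the oracle property of focused GMM

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan and Liao (2014) proposed the penalized focused generalized method of moments (FGMM) for sparse regression with endogenous regressors. Their main theorem is an oracle property of a local minimizer. We derive all of its conclusions in three short steps, using only Chebyshev's inequality, Taylor's formula and Lyapunov's central limit theorem. Several of the original assumptions, including the one on correlation between important and unimportant regressors, are not needed. We also make explicit two conditions on the regressors that the printed statement omits. One is a moment bound invoked in the original proof. The other limits the curvature of the moment function and is automatic in linear models. Examples with bounded regressors show that the printed theorem is false without a curvature condition, and that the order we require is sharp.

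## 1. Introduction

When a regression has far more candidate variables than observations, some of them may well be correlated with the error. Penalized least squares can then select the wrong model. Instrumental variables offer a remedy. One observes a vector $W$ such that

$$E[g(Y,X^T\beta_0)\mid W]=0, \tag{1.1}$$

where $g$ is a known residual function and $\beta_0\in\mathbb R^p$ has $s\ll n$ nonzero entries. The linear model corresponds to $g(y,t)=y-t$.

Fan and Liao (2014), henceforth FL, estimate $\beta_0$ by a penalized GMM criterion in which an instrument is active only when the matching coefficient is nonzero. Their Theorem 4.1 says that this discontinuous criterion has a strict local minimizer that recovers the support of $\beta_0$ and is asymptotically normal. The proof fills their Appendices B and C. It develops two general theorems on penalized regression and four lemmas, and verifies the hypotheses by exponential inequalities and uniform estimates over a $p$-dimensional neighborhood.

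We give a direct argument. One expansion of the gradient, on a ball in $\mathbb R^s$, produces the estimator together with its support, its rate and its linear representation. One Taylor expansion, with the sample held fixed, shows that it is a strict local minimizer in $\mathbb R^p$. The central limit theorem then finishes the proof.

The statement needs one correction. FL's listed assumptions contain no bound on second or higher moments of $X$, although their proof uses such bounds. We state the ones we need as Assumptions 3.3 and 3.4. The first is weaker than bounds that FL invoke in their Section C.1.2. The second replaces the Hessian estimates asserted in their Sections C.1.1 and C.3. No proof can do without a condition of this second kind, as Theorem 3.2 shows.

Several ingredients come from earlier work. The smooth lower bound for the loss is FL's. The derivative conditions for a strict local minimum are those of Lv and Fan (2009) and Fan and Lv (2011, Theorem 1), who treat least squares and likelihoods. Locating a root by the sign of the score on a sphere is classical; see Portnoy (1984) and Wang (2011). Kuchibhotla (2018) obtains consistency and linearization of smooth M-estimators together, and Gauss and Nagler (2024) give a general theory for estimating equations of growing dimension. Ghosh and Thoresen (2019) extend FGMM to mixed models, while Belloni et al. (2018) and Caner and Kock (2018) study other regularized GMM estimators. We know of no earlier simplification of FL's proof.

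Section 2 defines FGMM and explains the argument. Section 3 states the oracle theorem and the counterexamples, and Section 4 concludes. The whole proof of the oracle theorem is Appendix A.1. The other appendices concern only the scope of Assumption 3.4.

*Notation.* We write $E_n$ for the sample average, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ for the Frobenius norm. Orders of vectors and matrices refer to $\|\cdot\|$. The constants $c,C>0$ do not depend on $n$, and "w.p.a.1" means with probability approaching one. The model may depend on $n$, with $p\ge2$ and $s\ge1$.

## 2. Focused GMM

### 2.1. Definition

Let $F_j=f_j(W)$ and $H_j=h_j(W)$, $j\le p$, be two families of instruments. Let $w_{j1}$ and $w_{j2}$ be the reciprocals of their sample variances, set to one if the variance vanishes. For a penalty $P_n$, the FGMM criterion is

$$Q(\beta)=L(\beta)+\sum_{j=1}^pP_n(|\beta_j|),$$

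$$L(\beta)=\sum_{j:\,\beta_j\ne0}\Big\{w_{j1}\big(E_n[g(Y,X^T\beta)F_j]\big)^2+w_{j2}\big(E_n[g(Y,X^T\beta)H_j]\big)^2\Big\}.$$

Let $S$ be the support of $\beta_0$ and $N$ its complement. Put $V=(F_S^T,H_S^T)^T\in\mathbb R^{2s}$, and let $J$ be the diagonal matrix of the corresponding $2s$ weights. Write

$$\varepsilon=g(Y,X^T\beta_0),\qquad m(y,t)=\partial_tg(y,t),\qquad q(y,t)=\partial_t^2g(y,t).$$

The limit theorem involves the matrices

$$A=E[m(Y,X^T\beta_0)X_SV^T],\quad \Upsilon=\operatorname{var}(\varepsilon V),\quad \Sigma=2AJA^T,\quad \Gamma=4AJ\Upsilon JA^T.$$

Note that $\Sigma$ and $\Gamma$ are random, because $J$ is.

### 2.2. Rationale behind the proof

For $\beta\in\mathbb R^p$, define

$$G(\beta)=E_n[g(Y,X^T\beta)V],\qquad \Xi(\beta)=G(\beta)^TJG(\beta).$$

Each active instrument contributes a nonnegative term to $L$. Hence

$$L(\beta)\ge\Xi(\beta)\ \text{ if }\operatorname{supp}\beta\supseteq S,\qquad L(\beta)=\Xi(\beta)\ \text{ if }\operatorname{supp}\beta=S. \tag{2.1}$$

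Two observations shorten the rest. First, we linearize the moment vector $G$ instead of expanding the loss. Near $\beta_{0S}$ the gradient of the penalty is $o(n^{-1/2})$, so the gradient of $Q$ in the coordinates $S$ is affine up to $o_p(n^{-1/2})$. No separate consistency proof and no continuity estimate for the Hessian are then required.

Second, local minimality says nothing about the size of the neighborhood, which may depend on the sample. It is therefore enough to examine derivatives of $\Xi$ at a single point.

## 3. Oracle property of FGMM

### 3.1. Assumptions and main theorem

Let $d_n=\frac12\min_{j\in S}|\beta_{0j}|$. For $b\in\mathbb R^s$ with nonzero entries, the local concavity of the penalty is

$$\eta(b)=\lim_{\epsilon\downarrow0}\ \max_{j\le s}\ \sup_{|b_j|-\epsilon<t_1<t_2<|b_j|+\epsilon}-\frac{P_n'(t_2)-P_n'(t_1)}{t_2-t_1}.$$

**Assumption 3.1 (Penalty).**

(i) $P_n(0)=0$, and $P_n$ is concave and nondecreasing on $[0,\infty)$, with a continuous derivative on $(0,\infty)$.

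(ii) $P_n'(d_n)=o(1/\sqrt{ns})$ and $\sup_{\|b-\beta_{0S}\|\le d_n/4}\eta(b)=o(1)$.

(iii) $\sqrt{s/n}=o(d_n)$ and $s\sqrt{(\log p)/n}=o(P_n'(0^+))$.

**Assumption 3.2 (Model).**

(i) The observations $(Y_i,X_i,W_i)$ are i.i.d. and satisfy (1.1).

(ii) $E\varepsilon^8\le C$, and $EV_k^8\le C$ and $\operatorname{var}(V_k)\ge c$ for all $k\le2s$.

(iii) The derivatives $m$ and $q$ exist and are bounded by $C$.

(iv) The eigenvalues of $AA^T$ lie in $[c,C]$, and $\lambda_{\min}(\Upsilon)\ge c$.

Both assumptions follow from FL's Assumptions 4.1–4.6, where the i.i.d. sample is understood to include the instruments. The next two concern the regressors.

**Assumption 3.3 (Scale).** $E[\|X_S\|^2\|V\|^2]=O(s^2)$ and $\max_{j\in N}E_n[|X_j|\,\|V\|]=O_p(\sqrt{s\log p})$.

In their Section C.1.2, FL use $\max_{j,k}EX_j^2F_k^2=O(1)$ and $\max_jE_n\|X_jF_S\|^2=O_p(s)$, and likewise for $H$. These imply Assumption 3.3. By the Cauchy–Schwarz inequality, its second part also holds whenever $\max_jE_nX_j^2=O_p(\log p)$.

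To measure the curvature of $G$, let

$$\kappa_n=\sup_{y,t}|q(y,t)|\cdot\sup_{\|a\|=\|v\|=1}E_n\big[(a^TX_S)^2\,|v^TV|\big].$$

**Assumption 3.4 (Curvature).** $\kappa_n=o_p(\sqrt n/s)$.

This holds in the usual settings.

**Lemma 3.1.** *Suppose $s^3=o(n)$ and Assumptions 3.2 and 3.3 hold. Each of the following implies Assumption 3.4:*

*(a) the model is linear;*

*(b) $\sup_{\|a\|=1}E(a^TX_S)^4=O(1)$;*

*(c) $\max_{k\le2s}\lambda_{\max}(E_n[|V_k|X_SX_S^T])=O_p(1)$;*

*(d) $s^5=o(n)$ and $E\|X_S\|^2=O(s)$.*

Condition (c) parallels a design condition of Fan and Lv (2011), and the growth rate in (d) is that of Fan and Peng (2004).

**Theorem 3.1 (Oracle property).** *Suppose $s^3=o(n)$ and Assumptions 3.1–3.4 hold. Then $Q$ has a local minimizer $\hat\beta$ on $\mathbb R^p$ with the following properties.*

*(i) For every deterministic sequence of unit vectors $\alpha\in\mathbb R^s$,*

$$\sqrt n\,\alpha^T\Gamma^{-1/2}\Sigma(\hat\beta_S-\beta_{0S})\to^dN(0,1).$$

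*(ii) W.p.a.1, $\hat\beta_N=0$ and the local minimizer is strict.*

*(iii) $P(\hat S=S)\to1$, where $\hat S=\{j:\hat\beta_j\ne0\}$.*

*Moreover, $\|\hat\beta_S-\beta_{0S}\|=O_p(\sqrt{s/n})$.*

**Remark 3.1.** Parts (i)–(iii) are the conclusions of FL's Theorem 4.1. Their condition $s^3\log p=o(n)$ is relaxed to $s^3=o(n)$, and their signal condition $s\sqrt{(\log p)/n}=o(d_n)$ to $\sqrt{s/n}=o(d_n)$. Eighth moments replace exponential tails. Their Assumption 4.6(iv), an analogue of the irrepresentable condition, is not used.

**Remark 3.2.** For parts (ii) and (iii), the weaker bound $\kappa_n=o_p(\sqrt{n/s})$ suffices. See the end of Appendix A.1.

### 3.2. Failure without the curvature condition

The matrix $A$ can be well conditioned even when the regressors share a common factor. The estimation error along that factor then enters the quadratic term of $G$, which need not be negligible. Portnoy (1988) gives a related obstruction to normality in exponential families.

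**Theorem 3.2 (Necessity of a curvature condition).** *There are two models, with $p=n$ and uniformly bounded regressors, instruments and errors, that satisfy $s^3\log p=o(n)$, FL's Assumptions 4.1–4.6 and Assumption 3.3, and behave as follows.*

*(a) In the first, $s^5/n\to1$ and $\kappa_n=O(\sqrt n/s)$. There are unit vectors $\alpha$ such that every sequence of local minimizers with $P(\hat S=S)\to1$ satisfies*

$$\sqrt n\,\alpha^T\Gamma^{-1/2}\Sigma(\hat\beta_S-\beta_{0S})\to^dN_1^2+N_2,$$

*where $N_1$ and $N_2$ are independent standard normal variables.*

*(b) In the second, $s/n^{2/7}\to1$, and w.p.a.1 no local minimizer of $Q$ has support $S$.*

Thus neither normality nor selection consistency follows from the printed assumptions alone. By part (a), $o_p$ cannot be replaced by $O_p$ in Assumption 3.4.

## 4. Conclusion and discussion

The oracle property of FGMM rests on the near linearity of $2s$ sample moments and on the inequality (2.1). The unimportant regressors enter only through one bound on first derivatives. Like the original theorem, Theorem 3.1 is a local result. Comparing $\hat\beta$ with distant points requires an over-identification condition such as the one in FL's Section 5.

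## Appendix A. Proofs for Section 3.1

### A.1. Proof of Theorem 3.1

Identify $b\in\mathbb R^s$ with the vector in $\mathbb R^p$ that equals $b$ on $S$ and zero on $N$, and put $b_0=\beta_{0S}$. The transposed Jacobian of $b\mapsto G(b)$ is

$$A_n(b)=E_n[m(Y,X_S^Tb)X_SV^T].$$

Let $J_0=\operatorname{diag}\{1/\operatorname{var}(V_k)\}$. Apply the inequality $E\|E_nZ-EZ\|_F^2\le E\|Z\|_F^2/n$ to $\varepsilon V$, to $mX_SV^T$ and to $(V_k,V_k^2)_{k\le2s}$. Since $E\varepsilon V=0$ and $\operatorname{var}(V_k)\in[c,C]$, this gives

$$G(b_0)=O_p(\sqrt{s/n}),\quad A_n(b_0)-A=O_p(s/\sqrt n),\quad \|J-J_0\|_F=O_p(\sqrt{s/n}). \tag{A.1}$$

In particular, w.p.a.1 the eigenvalues of $J$ and $\Sigma$ lie in $[c,C]$, and those of $\Gamma$ are at least $c$.

**Step 1: the estimator and its expansion.** Put $r=\omega_n\sqrt{s/n}$ and $\delta=s/\sqrt n+\kappa_nr$. For $\omega_n=1$, the assumptions give

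$$r=o(d_n),\qquad r\sqrt{s\log p}=o(P_n'(0^+)),\qquad \delta r=o_p(n^{-1/2}). \tag{A.2}$$

Fix a deterministic $\omega_n\to\infty$ that grows so slowly that (A.2) still holds. Then $\delta=o_p(1)$. Let $B=\{b:\|b-b_0\|\le r\}$. All orders in this step are uniform over $b\in B$.

For unit vectors $a$ and $v$, the mean value theorem and the Cauchy–Schwarz inequality give

$$|a^T\{A_n(b)-A_n(b_0)\}v|\le\sup|q|\;E_n\big[|(b-b_0)^TX_S|\,|a^TX_S|\,|v^TV|\big]\le\kappa_nr.$$

Combining this with (A.1) and integrating from $b_0$ to $b$, we get

$$A_n(b)=A+O_p(\delta),\qquad G(b)=G(b_0)+A^T(b-b_0)+O_p(\delta r)=O_p(r). \tag{A.3}$$

For large $n$, every $b\in B$ has $\min_j|b_j|>d_n$. So $L=\Xi$ near $B$ in $\mathbb R^s$, and on $B$ the gradient of the penalty has norm at most $\sqrt sP_n'(d_n)=o(n^{-1/2})$. As $\nabla_S\Xi(b)=2A_n(b)JG(b)$, it follows that

$$\nabla_SQ(b)=2AJG(b_0)+\Sigma(b-b_0)+o_p(n^{-1/2}). \tag{A.4}$$

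Let $\hat b$ be a measurable minimizer of $Q$ on the compact set $B$. Since $G(b_0)=o_p(r)$, (A.4) shows that

$$(b-b_0)^T\nabla_SQ(b)\ge cr^2-o_p(r^2)\qquad\text{on the boundary of }B.$$

Thus w.p.a.1, moving inward from any boundary point decreases $Q$. Then $\hat b$ is interior and $\nabla_SQ(\hat b)=0$, so (A.4) becomes

$$\Sigma(\hat b-b_0)=-2AJG(b_0)+o_p(n^{-1/2}). \tag{A.5}$$

This gives $\|\hat b-b_0\|=O_p(\sqrt{s/n})$. Also, $\hat b$ has support $S$, because it lies in $B$.

**Step 2: strict local minimality in $\mathbb R^p$.** Evaluate all functions at $\hat b$. By (A.3), the definition of $\kappa_n$ and Assumption 3.3,

$$\nabla_S^2\Xi=2A_nJA_n^T+2E_n[q\,X_SX_S^T\,(V^TJG)]=\Sigma+O_p(\delta),$$

$$\max_{j\in N}|\partial_j\Xi|=2\max_{j\in N}\big|E_n[mX_jV^T]JG\big|=O_p(r\sqrt{s\log p}).$$

By (A.2) and Assumption 3.1(ii), w.p.a.1 we have $\nabla_SQ(\hat b)=0$ and there are numbers $\mu,\nu$ with

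$$\eta(\hat b)<\mu<\lambda_{\min}(\nabla_S^2\Xi),\qquad \max_{j\in N}|\partial_j\Xi|<\nu<P_n'(0^+).$$

Fix such a sample, and let $\beta_S=\hat b+u$ and $\beta_N=v$ with $(u,v)\to0$. The function $P_n(t)+\mu t^2/2$ is convex near each $|\hat b_j|$, and $P_n(t)\ge tP_n'(t)\ge\nu t$ for small $t>0$. The gradient of the penalty in the coordinates $S$ is $-\nabla_S\Xi$. Therefore the change in the penalty is at least

$$-u^T\nabla_S\Xi-\tfrac12\mu\|u\|^2+\nu\|v\|_1.$$

By Taylor's formula, the change in $\Xi$ is

$$u^T\nabla_S\Xi+v^T\nabla_N\Xi+\tfrac12u^T(\nabla_S^2\Xi)u+o(\|u\|^2+\|v\|_1),$$

since the quadratic terms that involve $v$ are $o(\|v\|_1)$. Adding the two and using (2.1),

$$Q(\beta)-Q(\hat b)\ge\tfrac12\{\lambda_{\min}(\nabla_S^2\Xi)-\mu\}\|u\|^2+\Big\{\nu-\max_{j\in N}|\partial_j\Xi|\Big\}\|v\|_1-o(\|u\|^2+\|v\|_1).$$

This is positive for all small $(u,v)\ne0$. Set $\hat\beta=\hat b$ on this event. Off the event set $\hat\beta=0$, which is a minimizer because $Q\ge0=Q(0)$. This proves (ii) and (iii).

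**Step 3: normality.** We first replace the random weights by $J_0$. Let $\Gamma_0=4AJ_0\Upsilon J_0A^T$. The rows of $\Upsilon$ have norm $O(\sqrt s)$ and $J-J_0$ is diagonal, so w.p.a.1

$$\|\Gamma^{-1/2}-\Gamma_0^{-1/2}\|_F\le C\|\Gamma-\Gamma_0\|_F\le C'\|(J-J_0)\Upsilon\|_F=O_p(s/\sqrt n). \tag{A.6}$$

For the first inequality, take eigenpairs $(\gamma,x)$ of $\Gamma$ and $(\gamma_0,y)$ of $\Gamma_0$. Because $\gamma,\gamma_0\ge c$,

$$|x^T(\Gamma^{-1/2}-\Gamma_0^{-1/2})y|=|\gamma^{-1/2}-\gamma_0^{-1/2}|\,|x^Ty|\le C|x^T(\Gamma-\Gamma_0)y|.$$

Now square and sum over two orthonormal eigenbases.

By (A.1), (A.5) and (A.6),

$$\sqrt n\,\alpha^T\Gamma^{-1/2}\Sigma(\hat b-b_0)=\sqrt n\,E_n\xi+O_p(\sqrt{s^3/n})+o_p(1),\qquad \xi=-2\alpha^T\Gamma_0^{-1/2}AJ_0V\varepsilon.$$

Here $E\xi=0$, $E\xi^2=1$ and $E\xi^4\le CE[\varepsilon^4\|V\|^4]=O(s^2)=o(n)$. Lyapunov's theorem gives (i). ∎

For Remark 3.2, replace the last requirement in (A.2) by $\delta=o_p(1)$. The remainder in (A.4) is then $o_p(r)$, which suffices for the boundary argument. Step 2 is unchanged.

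### A.2. Proof of Lemma 3.1

In case (a), $\kappa_n=0$. In case (c), the bound $\|v\|_1\le\sqrt{2s}$ gives $\kappa_n=O_p(\sqrt s)$, which suffices because $s^3=o(n)$. In case (d), the Cauchy–Schwarz inequality gives

$$E\kappa_n\le CE[\|X_S\|^2\|V\|]=O(s^{3/2})=o(\sqrt n/s).$$

In case (b), put $\tau=\sqrt s\,n^{1/6}$ and $Z=\min(\|V\|,\tau)X_SX_S^T$. We have

$$P(\max_i\|V_i\|>\tau)\le nE\|V\|^8/\tau^8\to0,$$

so $\kappa_n\le C\|E_nZ\|$ w.p.a.1. The Cauchy–Schwarz inequality gives $\|EZ\|=O(\sqrt s)$. Finally,

$$E\|E_nZ-EZ\|_F^2\le\tau^2E\|X_S\|^4/n=O(s^3n^{-2/3})=o(s).$$

Hence $\kappa_n=O_p(\sqrt s)$. ∎

## Appendix B. Proof of Theorem 3.2

### B.1. The two models

Let $s$ be even and of the stated order, and let $S=\{1,\dots,s\}$. Define the orthogonal vectors $\mathbf 1=(1,\dots,1)^T$ and $e=(1,-1,\dots,1,-1)^T$ in $\mathbb R^s$, padded with zeros when used in $\mathbb R^p$. Take $\beta_0=e$ and the hard-thresholding penalty

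$$P_n(t)=\lambda^2-(\lambda-t)_+^2,\qquad \lambda=1/\log n.$$

Let $K$, $R$ and $\zeta$ be independent and uniform on $\{1,2,3,4\}$, $\{\pm1\}^p$ and $\{\pm1\}$. Put $W=(K,R)$ and

$$g(y,t)=(y-t)\cos^2(\pi y)+\phi_y(t)\sin^2(\pi y).$$

The two models use the following choices.

- In (a), $\phi_y(t)=1-\cos t$, $U=R$ and $f=e$.
- In (b), $\phi_y(t)=\sigma_y^2\tanh(t/\sigma_y)$ with $\sigma_y=(1+y^2)^{-1/2}$, $U=R-s^{-1}(\mathbf 1^TR)\mathbf 1$ and $f=\mathbf 1$.

Write $\phi=\phi_{s+1/2}$ and $u=\beta-\beta_0$. The data are given by the table below. Note that $U^Te=R^Te$ is an integer.

| $K$ | $X$ | $F$ | $H$ | $Y$ | $g(Y,X^T\beta)$ |
|---|---|---|---|---|---|
| 1 | $U$ | $U$ | $0$ | $U^Te+\zeta$ | $\zeta-U^Tu$ |
| 2 | $0$ | $R_1\mathbf 1$ | $0$ | $\zeta$ | $\zeta$ |
| 3 | $\mathbf 1$ | $f$ | $0$ | $s+1/2$ | $\phi(\mathbf 1^Tu)$ |
| 4 | $0$ | $0$ | $R$ | $\zeta$ | $\zeta$ |

We check FL's assumptions.

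- *Smoothness and identification.* The function $g$ is smooth with $m$ and $q$ bounded. Rows 1 and 3 show that $\beta_0$ is the only solution of (1.1).
- *Tails.* Each of $\varepsilon,F_j,H_j$ is bounded by 2 and vanishes with probability at least $1/4$. Its tail at $t$ is therefore at most $\exp(-t/8)$.
- *Variances.* For $j\in S$, $\operatorname{var}(F_j)$ equals $11/16$ in (a) and tends to $11/16$ in (b). All other instruments have variance $1/4$.
- *Eigenvalues.* Let $\Pi=EU_SU_S^T$, which is $I$ in (a) and $I-\mathbf 1\mathbf 1^T/s$ in (b). Then
$$A=\tfrac14\big(-\Pi+\phi'(0)\mathbf 1f^T,\ 0\big),\qquad \Upsilon=\tfrac14\operatorname{diag}(\Pi+\mathbf 1\mathbf 1^T,\ I).$$
Here $\phi'(0)=0$ in (a) and $s\phi'(0)\to1$ in (b). So the singular values of $A$ tend to $1/4$, and $\lambda_{\min}(\Upsilon)=1/4$.
- *Correlation.* $E[mX_jV]=0$ for $j\in N$.
- *Penalty.* We have $d_n=1/2$, and $P_n$ is constant on $[\lambda,\infty)$. Also, $P_n'(0^+)=2/\log n$ dominates $s\sqrt{(\log p)/n}+s^3(\log s)/n$.

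Boundedness gives Assumption 3.3 and $\kappa_n=O(s^{3/2})$. In (a), this order is $\sqrt n/s$.

### B.2. An equation for the local minimizers

For $b\in\mathbb R^s$, put $u=b-e$ and $t=\mathbf 1^Tu$. The $H$-block of $G$ does not depend on $b$. The $F$-block is

$$G_F(b)=Z-Mu+\rho\,\phi(t)f,$$

where $Z=E_n[\varepsilon F_S]$, $M=E_n[I_{\{K=1\}}U_SU_S^T]$ and $\rho=E_nI_{\{K=3\}}$. As in (A.1), $M=\Pi/4+O_p(s/\sqrt n)$, $\rho\to^p1/4$, and the $F$-block of $J$ satisfies $\|J_F\|\to^p16/11$.

We claim that w.p.a.1, every local minimizer $b$ with support $S$ satisfies

$$G_F(b)=0. \tag{B.1}$$

Suppose $0<|b_j|<\lambda$. Add $x$ to $b_j$ and subtract $x$ from another coordinate in $S$. This leaves $t$ unchanged, so near $x=0$ the loss is quadratic in $x$, with second derivative at most $4\|J_F\|\|M\|^2\to^p4/11$. The penalty on $b_j$ has second derivative $-2$, and the other penalty term is concave. Thus $Q$ is strictly concave in $x$ near zero, which is impossible at a local minimum.

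Hence $|b_j|\ge\lambda$ for all $j\in S$, and the gradient of the penalty vanishes. Stationarity gives $D^TJ_FG_F(b)=0$, where

$$D=-M+\rho\,\phi'(t)f\mathbf 1^T.$$

It remains to show that w.p.a.1, $D$ is invertible for every $t$. In (a),

$$M^{-1}=4I+O_p(s^{-3/2}),\qquad \mathbf 1^TM^{-1}e=O_p(s^{-1/2}), \tag{B.2}$$

so $\det D=\det(-M)\{1-\rho\sin(t)\,\mathbf 1^TM^{-1}e\}\ne0$. In (b), $M\mathbf 1=0$, $M$ is invertible on $\mathbf 1^\perp$, and $\phi'>0$ everywhere. This proves the claim.

### B.3. Proof of part (a)

We have $\|Z\|=O_p(s^{-2})$ and $\operatorname{var}(Z)=(I+\mathbf 1\mathbf 1^T)/(4n)$. Lindeberg's theorem gives

$$(2s^{3/2}\,\mathbf 1^TZ,\ 2s^2e^TZ)\to^d(N_1,N_2),$$

since each observation contributes at most $O(s^3/n)=o(1)$ to this vector.

By (B.1), $u=M^{-1}\{Z+\rho(1-\cos t)e\}$. Multiply by $\mathbf 1^T$, and use (B.2) and $|1-\cos t|\le|t|$, to get

$$t=4\,\mathbf 1^TZ+O_p(s^{-3})+o_p(1)|t|.$$

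Thus $s^{3/2}t=4s^{3/2}\mathbf 1^TZ+o_p(1)=O_p(1)$, and $\|u\|=O_p(s^{-2})$. Multiplying instead by $e^T$ gives $e^Tu=4e^TZ+st^2/2+o_p(s^{-2})$. Therefore

$$\tfrac12s^2e^Tu=2s^2e^TZ+(2s^{3/2}\mathbf 1^TZ)^2+o_p(1)\to^dN_2+N_1^2.$$

Take $\alpha=e/\sqrt s$ and $w=16/11$. Then $\Sigma_0:=2AJ_0A^T=wI/8$ and $\Gamma_0=w^2(I+\mathbf 1\mathbf 1^T)/16$, so $\alpha^T\Gamma_0^{-1/2}\Sigma_0=\alpha^T/2$. The bounds (A.1) and (A.6) do not use Assumption 3.4, and they yield

$$\sqrt n\,\alpha^T\Gamma^{-1/2}\Sigma u=\tfrac12\sqrt{n/s}\;e^Tu+O_p(s\|u\|)\to^dN_1^2+N_2.\qquad∎$$

### B.4. Proof of part (b)

Since $\mathbf 1^TU=0$, equation (B.1) implies

$$E_n[I_{\{K=2\}}\zeta R_1]=-\rho\,\phi(t).$$

After multiplication by $\sqrt n$, the left side converges in law to $N(0,1/4)$. The right side is then at most $\sqrt n/s^2\to0$ in absolute value, for every $t$. So w.p.a.1 equation (B.1) has no solution. ∎
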